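\documentclass{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A short proof for operator-valued free convolution powers]{A short proof of the compression model for operator-valued free convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlesworth and Jekel showed that the free convolution power $\mu^{\boxplus\eta}$ of an operator-valued law is realized by $V^*XV$ whenever $X$ has law $\mu$ and $V$ is a freely independent operator satisfying two identities. We give a shorter proof that uses only the definition of freeness, geometric series, and the contraction principle. The value $R_\mu(b)$ is the shift $r$ that centers $(X-r)(1-b(X-r))^{-1}$, and a single operator identity shows that this centering survives compression. The same computation gives the subordination formula for conditional expectations.
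\end{abstract}

\maketitle

\section{Introduction}

Adding freely independent variables adds their $R$-transforms. It is therefore natural to define a free convolution power $\mu^{\boxplus t}$ by multiplying $R_\mu$ by $t$, and to ask whether some operator has the resulting law. For $t\geq 1$, Nica and Speicher \cite{NS} found one: a rescaled compression of a variable with law $\mu$ by a free projection of trace $1/t$.

When the scalars are replaced by a $\mathrm{C}^*$-algebra $\cB$, the exponent can be a map $\eta:\cB\to\cB$, and the defining relation becomes $R_{\mu^{\boxplus\eta}}=\eta\circ R_\mu$. Anshelevich, Belinschi, F\'evrier, and Nica \cite{ABFN} proved that this power exists if $\eta-\id$ is completely positive. Shlyakhtenko \cite{Sh} realized it as $V^*XV$ for a Fock space operator with $V^*bV=\eta(b)$. His argument uses the canonical model for free cumulants and the description in \cite{NSS} of cumulants over a free subalgebra. Charlesworth and Jekel \cite[Theorem 3.1]{CJ} then showed, without cumulants, that any $V$ free from $X$ will do, provided that
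\[
Vb_1V^*b_2V=Vb_1\eta(b_2),\qquad E[VbV^*]=b .
\]
Here the law of $V^*XV$ is taken with respect to $E[V\,\cdot\,V^*]$. This covers both of the earlier models.

We give a simpler proof of their theorem, stated below as Theorem~\ref{thm:main}. Write $T_b(Y)=Y(1-bY)^{-1}$. Instead of inverting a Cauchy transform, we characterize $R_\mu(b)$ as the element $r\in\cB$ for which $a=T_b(X-r)$ has expectation zero. With $c=VbV^*-b$, which also has expectation zero, the proof comes down to the identity
\[
V\,T_b\big(V^*XV-\eta(r)\big)\,V^*=VV^*\,(a+aca+acaca+\cdots)\,VV^* .
\]
By freeness the right side has expectation zero. The characterization, now applied to $V^*XV$, says that its $R$-transform at $b$ is $\eta(r)$.

The ingredients have a history. Expanding in alternating products of centered resolvents is the method of Haagerup \cite{Ha} and Lehner \cite{Le}. It is also the method of \cite{CJ}, where $ba$ appears as $\Phi_X(b)$, and from which we take the exchange of $\eta(r)$ for $V^*rV$. The equation $E[T_b(X-r)]=0$ is the vanishing of the averaged $t$-matrix in the coherent potential approximation \cite{So}, which Neu and Speicher \cite{NeuS} related to the $R$-transform. Dykema constructs the $R$-transform from an equivalent equation \cite[proof of Proposition 4.1]{Dy}.

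The simplification comes from using that equation at both ends of the argument. The proof in \cite{CJ} evaluates the Cauchy transform of $V^*XV$ at $b^{-1}+\eta(r)$, by factoring the resolvent into three pieces and expanding the product into four series. It also relies on the matricial inverse function theorem, and on analytic continuation from invertible $b$. We only have to show that an expectation vanishes, and this vanishing is unaffected by the factors $VV^*$ at the two ends. So one series suffices and the resolvent need not be factored. The argument applies directly to every $b$ in an explicit ball, invertible or not, at all matrix levels.

Section~\ref{sec:prelim} fixes notation and proves the characterization of the $R$-transform, including its existence. Section~\ref{sec:main} proves the main theorem. In Section~\ref{sec:sub}, which is not needed for that proof, we deduce the subordination formula of \cite[Theorem 4.1]{CJ}.

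\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$\cB$}{B}-valued probability spaces and free independence}

A \emph{$\cB$-valued probability space} $(\cA,E)$ consists of a unital inclusion of $\mathrm{C}^*$-algebras $\cB\subseteq\cA$ and a conditional expectation $E:\cA\to\cB$. In particular, $E$ is a contractive $\cB$-bimodule map fixing $\cB$. The \emph{law} of $X\in\cA$ is the collection of its moments $E[b_0Xb_1\cdots Xb_k]$ with $b_j\in\cB$. An element is \emph{centered} if its expectation is zero.

Subalgebras $\cA_1,\cA_2$ containing $\cB$ are \emph{free} if every nonempty product of centered elements taken alternately from $\cA_1$ and $\cA_2$ is centered. Freeness passes to norm closures, and two operators are called free if the $\mathrm{C}^*$-algebras that they generate with $\cB$ are free.

A superscript $(n)$ denotes amplification to $n\times n$ matrices: maps act entrywise, and $X^{(n)}=X\otimes I_n$. If $\cA_1$ and $\cA_2$ are free, then $M_n(\cA_1)$ and $M_n(\cA_2)$ are free in $(M_n(\cA),E^{(n)})$. Indeed, each entry of an alternating product of centered matrices is a sum of alternating products of centered elements.

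\subsection{Analytic transforms}

For $Y,q\in\cA$ with $\norm{Y}\norm{q}<1$, put
\[
T_q(Y)=Y(1-qY)^{-1}=Y+YqY+YqYqY+\cdots,
\]
so that
\begin{equation}\label{eq:resolvent}
(1-qY)^{-1}q=q+q\,T_q(Y)\,q .
\end{equation}

Let $X$ have law $\mu$. Its Cauchy transform is $G_\mu(z)=E[(z-X)^{-1}]$. In the variable $w=z^{-1}$ this becomes $\tilde G_\mu(w)=E[(1-wX)^{-1}w]$, which is injective near $0$ because its derivative there is the identity. The \emph{$R$-transform} \cite{Vo} is the analytic function near $0\in\cB$ determined by
\begin{equation}\label{eq:defR}
\tilde G_\mu\big((1+bR_\mu(b))^{-1}b\big)=b ;
\end{equation}
see \cite[Proposition 4.1]{Dy}. For invertible $b$ this is the familiar relation $G_\mu(b^{-1}+R_\mu(b))=b$. The transforms of $X^{(n)}$ are denoted by $G^{(n)}_\mu$ and $R_\mu^{(n)}$.

\begin{lemma}\label{lem:R}
Let $X$ have law $\mu$, let $M>0$ with $\norm{X}\leq M$, and let $b\in\cB$ with $\norm{b}<1/(12M)$. Then $R_\mu(b)$ is the unique $r\in\cB$ such that $\norm{r}\leq 2M$ and
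\[
E[T_b(X-r)]=0 .
\]
\end{lemma}

\begin{proof}
The equation says that $r$ is a fixed point of
\[
r\longmapsto E[X]+\sum_{k\geq1}E\big[(X-r)\,(b(X-r))^k\big].
\]
On the ball $\norm{r}\leq2M$ we have $\norm{X-r}\leq3M$ and $\norm{b}\norm{X-r}<1/4$. There the map is bounded by $M+3M\sum_{k\geq1}4^{-k}=2M$, and its Lipschitz constant is at most $\sum_{k\geq1}(k+1)4^{-k}=7/9$. So it has a unique fixed point $r$ in the ball, and $r$ is analytic in $b$ as a uniform limit of iterates. For $w=(1+br)^{-1}b$, equation \eqref{eq:resolvent} gives
\[
(1-wX)^{-1}w=(1-b(X-r))^{-1}b=b+b\,T_b(X-r)\,b .
\]
Taking expectations, we get $\tilde G_\mu(w)=b$, which is \eqref{eq:defR}.
\end{proof}

\section{The compression model for convolution powers}\label{sec:main}

As in \cite{CJ}, the relation $\nu=\mu^{\boxplus\eta}$ means that there is a $\delta>0$ such that $R_\nu^{(n)}(b)=\eta^{(n)}(R_\mu^{(n)}(b))$ for all $n$ and all $b\in M_n(\cB)$ with $\norm{b}<\delta$.

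\begin{theorem}[{\cite[Theorem 3.1]{CJ}}]\label{thm:main}
Let $\eta:\cB\to\cB$ be linear, with $\eta-\id$ completely positive. In a $\cB$-valued probability space $(\cA,E)$, let $X$ be self-adjoint with law $\mu$, and let $V$ be an operator free from $X$ such that, for all $b,b_1,b_2\in\cB$,
\begin{align}
Vb_1V^*b_2V&=Vb_1\eta(b_2),\label{eq:V1}\\
E[VbV^*]&=b.\label{eq:V2}
\end{align}
Then the law $\nu$ of $V^*XV$ with respect to $\tilde E[S]=E[VSV^*]$ is $\mu^{\boxplus\eta}$.
\end{theorem}

The map $\tilde E$ is completely positive and fixes $\cB$, so it is a conditional expectation and the statement makes sense. Freeness enters the proof only through the next lemma.

\begin{lemma}\label{lem:free}
Let $\cA_1,\cA_2$ be free $\mathrm{C}^*$-subalgebras. Let $Y\in\cA_1$ and $q\in\cA_2$ with $\norm{Y}\norm{q}<1/3$, and put $b=E[q]$. If $E[T_b(Y)]=0$, then
\[
E[d\,T_q(Y)\,d']=0\qquad\text{for all } d,d'\in\cA_2 .
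\]
\end{lemma}

\begin{proof}
The elements $a=T_b(Y)\in\cA_1$ and $c=q-b\in\cA_2$ are centered, and $\norm{a}\norm{c}\leq\frac32\norm{Y}\cdot2\norm{q}<1$. From $a(1-bY)=Y$ we get $a(1-qY)=(1-ac)Y$, and hence
\begin{equation}\label{eq:series}
T_q(Y)=(1-ac)^{-1}a=a+aca+acaca+\cdots .
\end{equation}
By linearity, we may assume that each of $d,d'$ either lies in $\cB$ or is centered. A factor in $\cB$ comes out of $E$, and a centered factor keeps every term of \eqref{eq:series} alternating. So every term contributes zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $M>0$ with $\norm{X}\leq M$, and put $K=\norm{V}^2$, which is at least $1$ by \eqref{eq:V2}. We take $\delta=1/(12KM)$. Amplification preserves freeness, \eqref{eq:V1}, \eqref{eq:V2}, and the norms of $X$ and $V$, so it is enough to treat $n=1$.

Let $\norm{b}<\delta$, and set
\[
r=R_\mu(b),\qquad Y=X-r,\qquad Z=V^*XV-\eta(r),\qquad q=VbV^* .
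\]
By Lemma~\ref{lem:R}, $E[T_b(Y)]=0$ and $\norm{r}\leq2M$, so that $\norm{Y}\norm{q}<1/4$. By \eqref{eq:V1} and \eqref{eq:V2}, $\eta(r)=\tilde E[V^*rV]$. Thus $\norm{\eta(r)}\leq2KM$ and $\norm{Z}\norm{b}<1/4$.

Condition \eqref{eq:V1} gives $VZ=VV^*YV$ and $VbZ=qYV$. The second relation implies that
\begin{equation}\label{eq:push}
V(1-bZ)^{-1}=(1-qY)^{-1}V ,
\end{equation}
and together with the first it yields
\[
V\,T_b(Z)\,V^*=VV^*\,T_q(Y)\,VV^* .
\]
Since $E[q]=b$, the right side is centered by Lemma~\ref{lem:free}. That is,
\[
\tilde E\big[T_b(V^*XV-\eta(r))\big]=0 .
\]
Lemma~\ref{lem:R}, applied to $V^*XV$ in $(\cA,\tilde E)$ with the bound $KM$, now gives $R_\nu(b)=\eta(r)$.
\end{proof}

\section{Conditional expectations and subordination}\label{sec:sub}

Now let $(\cA,E)$ be the reduced free product over $\cB$ of $(\cA_1,E_1)$ and $(\cA_2,E_2)$. It carries a canonical conditional expectation $\cE_1:\cA\to\cA_1$ with $E\circ\cE_1=E$, which vanishes on each alternating product of centered elements that has a factor from $\cA_2$ \cite[Lemma 1.1]{BD}. The amplifications of $\cE_1$ inherit these properties.

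Write $\bH^{(n)}(\cB)$ for the set of $z\in M_n(\cB)$ whose imaginary part is positive and invertible, and $\bH(\cB)$ for the family of these sets. A \emph{fully matricial function} on $\bH(\cB)$ is a family of maps $F^{(n)}$ that respects direct sums and similarities by scalar matrices, and that for each $z$ is uniformly bounded on balls of some fixed radius about the points $z\oplus\cdots\oplus z$. Such maps are analytic \cite{KVV}.

The following is \cite[Theorem 4.1]{CJ}, with a normalization added to the uniqueness assertion (see Remark~\ref{rem:unique}). Subordination for compression by a projection was studied earlier by Curran \cite{Cu}. We read the formula near infinity off \eqref{eq:series}. Its extension to the half-plane follows the argument of \cite{CJ}, and we claim no simplification of that step.

\begin{theorem}\label{thm:sub}
Let $X\in\cA_1$ and $V\in\cA_2$ be as in Theorem~\ref{thm:main}. There is a unique fully matricial function $F:\bH(\cB)\to\bH(\cB)$ such that
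\begin{equation}\label{eq:sub}
\cE_1[V(z-V^*XV)^{-1}V^*]=(F(z)-X)^{-1}.
\end{equation}
It is also the unique fully matricial self-map of $\bH(\cB)$ such that $G_\nu=G_\mu\circ F$ and, for each $n$, $F^{(n)}(iy)^{-1}\to0$ as $y\to+\infty$.
\end{theorem}

\begin{proof}
We work at level $n$, drop the superscripts, and call the left side of \eqref{eq:sub} $H(z)$. Suppose first that $\norm{z^{-1}}$ is small. Then $b=G_\nu(z)$ is small and invertible, and $z=b^{-1}+R_\nu(b)$. In the notation of Section~\ref{sec:main} we have $z-V^*XV=b^{-1}-Z$, so \eqref{eq:push} and \eqref{eq:resolvent} give
\[
V(z-V^*XV)^{-1}V^*=(1-qY)^{-1}q=q+q\,T_q(Y)\,q .
\]
Substitute \eqref{eq:series} and $q=b+c$. Every term containing $c$ is killed by $\cE_1$, which leaves
\begin{equation}\label{eq:local}
H(z)=b+bab=(b^{-1}+r-X)^{-1}.
\end{equation}

Next let $\im z\geq\epsilon>0$, and put $S=z-V^*XV$. Then
\[
\im S^{-1}=-S^{-1}(\im z)(S^{-1})^*\leq-\epsilon\norm{S}^{-2}.
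\]
The map $\cE_1[V\,\cdot\,V^*]$ is positive and unital, so $\im H(z)$ obeys the same bound. Hence $H(z)$ is invertible, $\norm{H(z)^{-1}}\leq\norm{S}^2/\epsilon$, and $\im H(z)^{-1}$ is positive and invertible. The only possible solution of \eqref{eq:sub} is $F(z)=H(z)^{-1}+X$. This formula respects direct sums and scalar similarities, and our bounds do not depend on $n$, so it defines a fully matricial function with values in $\bH(\cA_1)$. By \eqref{eq:local}, the analytic function $F-E\circ F$ vanishes on a nonempty open subset of the convex set $\bH^{(n)}(\cB)$. It therefore vanishes identically, and $F$ takes values in $\bH(\cB)$.

Applying $E$ to \eqref{eq:sub} gives $G_\nu=G_\mu\circ F$, and \eqref{eq:local} shows that $F(iy)^{-1}\to0$. Let $F_1$ be another function with these two properties. For large $y$ and $z$ near $iy$, both $F(z)^{-1}$ and $F_1(z)^{-1}$ lie in a neighborhood of $0$ on which $\tilde G_\mu$ is injective. So $F_1=F$ near $iy$, and hence everywhere.
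\end{proof}

\begin{remark}\label{rem:unique}
The arXiv version of \cite[Theorem 4.1]{CJ} asserts uniqueness for the equation $G_\nu=G_\mu\circ F$ alone, but some normalization is needed. Take $\cB=\C$, $V=1$, and $\mu=\nu=\frac12(\delta_{-1}+\delta_1)$. Then $G_\mu(z)=(z-z^{-1})^{-1}$ at every matrix level, so both $F(z)=z$ and $F(z)=-z^{-1}$ solve the equation. The formula \eqref{eq:sub} is not affected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABFN}
M.~Anshelevich, S.~T. Belinschi, M.~F\'evrier, and A.~Nica,
\emph{Convolution powers in the operator-valued framework},
Trans. Amer. Math. Soc. \textbf{365} (2013), 2063--2097.

\bibitem{BD}
E.~Blanchard and K.~J. Dykema,
\emph{Embeddings of reduced free products of operator algebras},
Pacific J. Math. \textbf{199} (2001), 1--19.

\bibitem{CJ}
I.~Charlesworth and D.~Jekel,
\emph{Operator models and analytic subordination for operator-valued free convolution powers},
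Studia Math., online first; arXiv:2501.09690. Numbering refers to the arXiv version.

\bibitem{Cu}
S.~Curran,
\emph{Analytic subordination for free compression},
arXiv:0803.4227.

\bibitem{Dy}
K.~J. Dykema,
\emph{On the S-transform over a Banach algebra},
J. Funct. Anal. \textbf{231} (2006), 90--110.

\bibitem{Ha}
U.~Haagerup,
\emph{On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables},
in Free Probability Theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 127--148.

\bibitem{KVV}
D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov,
\emph{Foundations of Free Noncommutative Function Theory},
Math. Surveys Monogr. \textbf{199}, Amer. Math. Soc., 2014.

\bibitem{Le}
F.~Lehner,
\emph{On the computation of spectra in free probability},
J. Funct. Anal. \textbf{183} (2001), 451--471.

\bibitem{NeuS}
P.~Neu and R.~Speicher,
\emph{Rigorous mean field model for CPA: Anderson model with free random variables},
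J. Stat. Phys. \textbf{80} (1995), 1279--1308; arXiv:cond-mat/9410064.

\bibitem{NSS}
A.~Nica, D.~Shlyakhtenko, and R.~Speicher,
\emph{A characterization of freeness by a factorization property of $R$-transform},
arXiv:math/0101146.

\bibitem{NS}
A.~Nica and R.~Speicher,
\emph{On the multiplication of free $N$-tuples of noncommutative random variables},
Amer. J. Math. \textbf{118} (1996), 799--837.

\bibitem{Sh}
D.~Shlyakhtenko,
\emph{On operator-valued free convolution powers},
Indiana Univ. Math. J. \textbf{62} (2013), 91--97.

\bibitem{So}
P.~Soven,
\emph{Coherent-potential model of substitutional disordered alloys},
Phys. Rev. \textbf{156} (1967), 809--813.

\bibitem{Vo}
D.-V. Voiculescu,
\emph{Operations on certain non-commutative operator-valued random variables},
Ast\'erisque \textbf{232} (1995), 243--275.

\end{thebibliography}

\end{document}
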